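\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CM}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Sharp moment bounds for round-robin queues and queues with fluctuating load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the extreme values of the mean queue length, over completely monotone laws with any number of prescribed moments, for the M/G/1 round-robin queue with exponential quanta and for the M/M/1 queue with alternating rates. The extremizers are the principal representations, at every stable load. This proves the conjecture of Gupta and Osogami for both models. The bounds follow from a stronger monotonicity in the Laplace transform order.
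\end{abstract}

\section{Introduction}

Bounds on queueing delay in terms of a few moments of the input have a long history \cite{CW,Eck,GHDZ,Whitt}; for the underlying moment theory see \cite{KS}. In this article we find the sharp bounds, for any number of moments, in two single-server models for which they were conjectured by Gupta and Osogami \cite{GO1,GO2}. The conjecture concerns the following class, which contains the Pareto laws of the second kind with finite variance and the Weibull laws of shape at most one.

\begin{definition}
A random variable $\tau$ is completely monotone if it is distributed as $XE$, where $E$ is standard exponential and the scale $X\geq0$ is independent of $E$. We write $\tau\in\CM$ if moreover $0<\E[X^2]<\infty$. We call $\tau$ hyperexponential if $X$ takes finitely many values, all positive.
\end{definition}

Since $\E[\tau^j]=j!\,\E[X^j]$, prescribing moments of $\tau$ amounts to prescribing moments of its scale.

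\begin{definition}
Suppose $\E[X^n]<\infty$, and let $k=\lceil n/2\rceil$. Let $X^{[n]}$ be the variable with the same first $n$ moments as $X$ that takes $k$ positive values and, when $n$ is even, possibly also the value $0$. If the support of $X$ has fewer than $k$ positive points, let $X^{[n]}=X$. Put $\tau^{[n]}=X^{[n]}E$.
\end{definition}

These are the Gauss and Radau quadratures of the law of $X$. They exist and depend only on its first $n$ moments \cite{KS}. The variable $\tau^{[n]}$ is one \emph{principal representation} of these moments. The other is a limit, in which $X^{[n-1]}$ is supplemented by a vanishing mass that escapes to infinity and carries the missing part of the $n$-th moment.

We consider two models. In each, $L$ is the long-run mean number of jobs in the system, which determines the mean response time by Little's law.

\begin{enumerate}
\item \emph{Round-robin.} Jobs with independent sizes distributed as $\tau$ arrive in a Poisson stream and join the back of a queue. The job at the front is served for an independent exponential quantum and, if unfinished, goes to the back.
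\item \emph{Fluctuating load.} The arrival and service rates of an M/M/1 queue alternate between $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$. The phases have independent durations distributed as $\tau_1$ and $\tau_2$. One phase may be overloaded.
\end{enumerate}

In our notation the conjecture reads as follows.

\begin{conjecture}[Gupta--Osogami]\label{conj}
In both models, at every stable load, the supremum and infimum of $L$ over completely monotone laws with prescribed first $n\geq2$ moments are given by the two principal representations.
\end{conjecture}

Gupta and Osogami established this extremality in limiting regimes of light-traffic type, and conjectured that it persists in general. They made the same conjecture for the M/G/$k$ queue, which we do not treat. The sensitivity of round-robin to the job size law was studied earlier in \cite{Gupta}. The second model with exponential durations goes back to \cite{ET,YN}. For that case Gupta, Harchol-Balter, Scheller-Wolf and Yechiali \cite{GHSY} showed that the slacks $\mu_i-\lambda_i$ decide whether slower switching increases or decreases $L$. The slacks play the same role below.

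We will prove a comparison that makes no reference to higher moments. Write $\ell_\tau(s)=\E[e^{-s\tau}]=\E[(1+sX)^{-1}]$.

\begin{definition}
We write $\tau\prec_L\tau'$ when $\E[\tau]=\E[\tau']$ and $\ell_\tau(s)\leq\ell_{\tau'}(s)$ for all $s>0$.
\end{definition}

The passage from this order to moment bounds is classical. It is the sign-change argument of Markov and Krein \cite{KN,KS}, which Eckberg \cite{Eck} and Whitt \cite{Whitt} applied to the GI/M/1 queue. There $L$ is determined by a single root of an equation involving $\ell_\tau$, and monotonicity is immediate. Our contribution is that $L$ is monotone for $\prec_L$ on $\CM$ in the two models above, where no single root determines it.

Section \ref{sec:back} reduces the conjecture to this monotonicity for hyperexponential laws. Section \ref{sec:rr} treats round-robin through an explicit formula for $L$. Section \ref{sec:fl} treats fluctuating load. There we use no formula for $L$, and show instead that the cost of a phase, as a function of its length, has a completely monotone second derivative up to sign. Theorems \ref{thm:rr} and \ref{thm:fl} together prove Conjecture \ref{conj}.

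\section{Background on the Laplace Order}\label{sec:back}

\subsection{Comparison and approximation}

The first lemma is proved by subtracting an interpolating polynomial, as in the two-crossing criterion for the convex order (see \cite{KN} and \cite[Theorem 2.2]{MM}).

\begin{lemma}\label{lem:MK}
Let $\tau\in\CM$ have a finite $n$-th moment. Then $\tau^{[n]}\prec_L\tau$ for odd $n$, and $\tau\prec_L\tau^{[n]}$ for even $n$.
\end{lemma}

\begin{proof}
We may assume that $X^{[n]}$ has positive atoms $x_1,\dots,x_{\lceil n/2\rceil}$. Let $\Pi(x)=\prod_i(x-x_i)^2$ for odd $n$, and $\Pi(x)=x\prod_i(x-x_i)^2$ for even $n$. For $s>0$,
\[
\frac1{1+sx}-\frac{\Pi(x)}{\Pi(-1/s)(1+sx)}
\]
is a polynomial in $x$ of degree at most $n$. Since $\Pi(X^{[n]})=0$, it follows that
\begin{equation}\label{eq:rem}
\ell_\tau(s)-\ell_{\tau^{[n]}}(s)=\frac1{\Pi(-1/s)}\E\left[\frac{\Pi(X)}{1+sX}\right].
\end{equation}
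Here $\Pi(X)\geq0$, and $\Pi(-1/s)$ has sign $(-1)^{n+1}$.
\end{proof}

Convergence in $\CM$ will mean $L^2$ convergence of the scales under some coupling.

\begin{lemma}\label{lem:approx}
If $\tau\prec_L\tau'$ in $\CM$, then $(\tau,\tau')$ is a limit of pairs of hyperexponential variables that have the same mean as $\tau$ and are ordered in the same way.
\end{lemma}

\begin{proof}
Let $m$ be the common mean. Take finite $\sigma$-fields $\mathcal F_n$ increasing to $\sigma(X)$, and put $X_n=(1-\frac1n)\E[X|\mathcal F_n]+\frac mn$ and $\tau_n=X_nE$. Define $X'_n,\tau'_n$ likewise. It suffices to show that for fixed $n$ we have $\tau_n\prec_L\tau'_k$ for all large $k$. If $X$ is constant this is Jensen's inequality, so assume it is not.

We have $\ell_\tau(s)=1-ms+s^2\E[X^2/(1+sX)]$, and $s\ell_\tau(s)$ increases to $\E[1/X]$ as $s\to\infty$. Strict convexity and $\tau\prec_L\tau'$ therefore give
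\[
\E[\varphi(X_n)]<\E[\varphi(X)]\leq\E[\varphi(X')]
\]
for $\varphi(x)=1/x$ and for $\varphi(x)=x^2/(1+sx)$, $s\geq0$. Choose $S$ with $S\ell_{\tau'}(S)>\E[1/X_n]$. As $\E[(X'_k)^2/(1+sX'_k)]$ converges uniformly in $s$, we have $\ell_{\tau_n}\leq\ell_{\tau'_k}$ on $[0,S]$ for large $k$. For large $k$ and all $s\geq S$, we also have $s\ell_{\tau'_k}(s)\geq S\ell_{\tau'_k}(S)>\E[1/X_n]\geq s\ell_{\tau_n}(s)$.
\end{proof}

\subsection{Moment bounds}

The next statement is the precise form in which we obtain Conjecture \ref{conj}.

\begin{proposition}\label{prop:mom}
Let $\Phi$ be continuous and non-decreasing for $\prec_L$ on the members of $\CM$ with a given mean. Let $\tau$ be such a member with a finite $n$-th moment, $n\geq2$. Then
\[
\Phi(\tau^{[j]})\leq\Phi(\tau)\leq\Phi(\tau^{[k]})\qquad\text{for odd }j\leq n\text{ and even }k\leq n.
\]
Among members of $\CM$ with the same first $n$ moments as $\tau$, the bound $\Phi(\tau^{[n]})$ is attained. If $n\geq3$, the opposite bound $\Phi(\tau^{[n-1]})$ is approached. If $n=2$ and $X$ is not constant, the infimum of $\Phi$ is its limit along the two-point scales with these moments whose larger atom tends to infinity.
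\end{proposition}

\begin{proof}
The inequalities follow from Lemma \ref{lem:MK}, and $\tau^{[n]}$ has the prescribed moments.

Let $n\geq3$. We may assume that $X$ and $X^{[n-1]}$ have different laws. Then the weights of $X^{[n-1]}$ are all positive, including the weight at $0$ for odd $n$ (let $s\to\infty$ in \eqref{eq:rem}). Also $\delta_0=\E[X^n]-\E[(X^{[n-1]})^n]=\E[\Pi(X)]>0$, where $\Pi$ is the polynomial associated with $X^{[n-1]}$. Consider the equations
\[
\sum_ip_ix_i^j+\delta u^{n-j}=\E[X^j],\qquad 0\leq j\leq n.
\]
The unknowns are $\delta$ and the weights and positive atoms of $X^{[n-1]}$, which number $n$ together. At $u=0$ they are solved by $X^{[n-1]}$ and $\delta_0$, and the Jacobian is a nonzero multiple of a confluent Vandermonde determinant. The implicit function theorem gives solutions for small $u>0$. The scales with masses $p_i$ at $x_i$ and $\delta u^n$ at $1/u$ have the prescribed moments, and converge in $L^2$ to $X^{[n-1]}$.

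Let $n=2$, and let $\tau_M$ have the two-point scale with atoms $x_M<M$ and the prescribed moments. Identity \eqref{eq:rem} with $\Pi(x)=(x-x_M)^2(x-M)$ shows that $\tau_M\prec_L\tau$ whenever $X\leq M$. Hence $\Phi(\tau_M)$ is non-increasing in $M$, and its limit is at most $\Phi(\tau)$ for bounded $X$. A general $X$ is an $L^2$ limit of bounded scales with the same two moments: replace its conditional law on $\{X>K\}$ by the law on $\{0,y\}$ with the same two moments, and let $K\to\infty$.
\end{proof}

\section{Round-Robin Queues}\label{sec:rr}

Let $\lambda$ be the arrival rate and $1/\nu$ the mean quantum, and assume $\rho=\lambda\E[\tau]<1$. A job of size zero waits for its first turn like any other job.

\begin{theorem}\label{thm:rr}
The mean number of jobs $L(\tau)$ is continuous and non-decreasing for $\prec_L$ on the members of $\CM$ with a given mean. Thus Proposition \ref{prop:mom} applies to $\Phi=L$.
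\end{theorem}

By a change of time unit we take $\nu=1$. Put $P=X/(1+X)$ and $c_j=\lambda\E[P^j]$ for $j\geq1$. Then $\sum_jc_j=\rho$, and
\begin{equation}\label{eq:c}
c(u):=\sum_{j\geq1}c_ju^j=\lambda\E\left[\frac{Pu}{1-Pu}\right]=\lambda u\,\frac{1-\ell_\tau(1-u)}{1-u}.
\end{equation}
Define a summable sequence by $\sum_{n\geq0}v_nu^n=1/(1-c(u))$, with $v_n=0$ for $n<0$.

\begin{lemma}\label{lem:formula}
For $\tau\in\CM$,
\[
L(\tau)=c_1+(1+\lambda)\Big[\frac1{1-\rho}-\sum_{n\geq0}v_n(v_n+v_{n+1})\Big].
\]
\end{lemma}

\begin{proof}
Mark each job with its value of $P$. A visit to the server by a job with mark $p$ lasts an exponential time of mean $p$, after which the job independently returns with probability $p$. Let $T(u)$ be the stationary mean response time of a job with mark $u$. Then $L=\lambda\E[T(P)]$. This is finite, since a job leaves by the end of its busy period and $\E[\tau^2]<\infty$.

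Tag an arriving job with mark $u$, and let it return forever. Let $z_k$ be the mean length of its round $k\geq0$, from joining the back of the queue to the end of its visit. Then $T(u)=\sum_ku^kz_k$. By Little's law, and because Poisson arrivals see time averages, the marks it finds have mean measure $\lambda T(p)\P(P\in dp)$. A job found with mark $p$ contributes $p^{k+1}$ to $z_k$. A job with mark $p$ arriving in round $j<k$ contributes $p^{k-j}$. Hence
\[
z_k=u+\lambda\E[T(P)P^{k+1}]+\sum_{j<k}c_{k-j}z_j,
\]
and so
\[
(1-c(u))T(u)=\frac u{1-u}+\lambda\sum_{k\geq0}u^k\,\E[T(P)P^{k+1}].
\]
It follows that $T(u)=\sum_{j\geq0}t_ju^j$ with $t_j$ bounded and non-negative, and that $\lambda\E[T(P)P^{k+1}]=\sum_jt_jc_{j+k+1}$. If we set $t_{-1-j}=t_j$, comparing coefficients gives
\begin{equation}\label{eq:t}
t_k-\sum_{l\geq1}c_lt_{k-l}=1_{\{k\geq1\}},\qquad k\geq0.
\end{equation}
Since $\rho<1$, there is only one bounded solution with this symmetry.

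The even sequence $r_k=\sum_nv_nv_{n+k}$ satisfies the Yule--Walker equations $r_k-\sum_lc_lr_{k-l}=v_{-k}$ for all $k\in\mathbb Z$. Therefore $t_k=(1-\rho)^{-1}-r_k-r_{k+1}$ has the required symmetry and makes the left side of \eqref{eq:t} equal to $1-v_{-k}-v_{-k-1}$. So it is the solution. Taking $k=-1$ gives $\sum_lc_lt_l=t_0+c_1$. Thus $L=\lambda t_0+\sum_lc_lt_l=(1+\lambda)t_0+c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rr}]
For two scales $X,\tilde X$ we have $\sum_j|c_j-\tilde c_j|\leq\lambda\E|X-\tilde X|$. By Lemma \ref{lem:formula}, $L$ is therefore continuous, even for $L^1$ convergence of the scales. By Lemma \ref{lem:approx} it remains to compare hyperexponential $\tau\prec_L\tilde\tau$.

Interpolate linearly between the two laws, and denote the derivative along this segment by a dot. By \eqref{eq:c}, $\dot c(u)\leq0$ for $0<u<1$. The derivative of $\sum_nv_n(v_n+v_{n+1})$ is $\sum_nb_nv_n$, where $b_n=\dot v_{n-1}+2\dot v_n+\dot v_{n+1}$. Since $\dot v_0=0$,
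\[
B(u):=\sum_{n\geq0}b_nu^n=\frac{(1+u)^2\,\dot c(u)}{u\,(1-c(u))^2}.
\]
In particular $B(0)=\dot c_1$, and $B\leq0$ on $(0,1)$.

The rational function $c$ has simple poles in $(1,\infty)$ and has positive derivative elsewhere on the real line. Also $c(1)<1$ and $c(\infty)=-\lambda$. Thus $c=1$ has one root between $1$ and the first pole, one between any two consecutive poles, and no others. Hence
\[
\frac1{1-c(u)}=\frac1{1+\lambda}+\sum_k\frac{\beta_k}{1-\zeta_ku},\qquad\beta_k>0,\quad0<\zeta_k<1.
\]
So $\sum_nb_nv_n=\dot c_1/(1+\lambda)+\sum_k\beta_kB(\zeta_k)$. The terms in $\dot c_1$ cancel in Lemma \ref{lem:formula}, leaving
\[
\dot L=-(1+\lambda)\sum_k\beta_kB(\zeta_k)\geq0.\qedhere
\]
\end{proof}

\begin{corollary}
If $\tau\in\CM$ has mean $m$ and variance $C^2m^2$, then for every $\nu>0$,
\[
\frac\rho{1-\rho}\leq L(\tau)\leq\frac\rho{1-\rho}\left(1+\frac{\rho\,(C^2-1)}{2+\nu m(C^2+1)}\right),
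\]
and both bounds are sharp.
\end{corollary}

\begin{proof}
Take $\nu=1$. If $X$ takes only the values $0$ and $x$, and $p=x/(1+x)$, then $c_1=\rho(1-p)$ and $v_n=c_1(p+c_1)^{n-1}$ for $n\geq1$. Lemma \ref{lem:formula} gives $L=\frac\rho{1-\rho}\big(1+\frac{\lambda x-\rho}{1+x}\big)$. For $\tau^{[1]}$ we have $x=m$, and for $\tau^{[2]}$ we have $x=m(C^2+1)/2$. The two-point scales in Proposition \ref{prop:mom} converge to $m$ in $L^1$, so the lower bound is approached.
\end{proof}

\section{Queues with Fluctuating Load}\label{sec:fl}

Let $\lambda_i,\mu_i>0$, and put $\rho_i=\lambda_i/\mu_i$, $s_i=\mu_i-\lambda_i$ and $m_i=\E[\tau_i]$. We assume the stability condition $m_1s_1+m_2s_2>0$. Let
\[
\sigma=\sgn\big((\rho_1-\rho_2)(s_2-s_1)\big).
\]
Thus $\sigma=1$ when the phase with the higher load has the smaller slack.

\begin{theorem}\label{thm:fl}
For $\tau_1,\tau_2\in\CM$ with given means, $L(\tau_1,\tau_2)$ is continuous, and $\sigma L$ is non-decreasing for $\prec_L$ in each argument. If $\sigma=0$, then $L$ is constant. Thus Proposition \ref{prop:mom} applies to $\sigma L$ in each argument. In particular,
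\[
\sigma L(\tau_1^{[j]},\tau_2^{[j]})\leq\sigma L(\tau_1,\tau_2)\leq\sigma L(\tau_1^{[k]},\tau_2^{[k]})
\]
for odd $j$ and even $k$, whenever the moments involved are finite.
\end{theorem}

In Sections \ref{sec:walks} and \ref{sec:cost} the durations are hyperexponential. Phase $i$ lasts an exponential time of rate $\gamma_{ik}$ with probability $p_{ik}>0$, and these rates are distinct for each $i$. We write $\ell_i$ for the rational function $\ell_{\tau_i}$.

\subsection{Two absorbed walks}\label{sec:walks}

Consider a walk on $\mathbb Z$ that during phase $i$ steps up at rate $a_i$ and down at rate $b_i$. Start it from $j\geq0$ in phase $i$, with that phase ending at rate $\gamma_{ik}$, and let $T$ be its hitting time of $0$. We treat two cases together, indexed by $\varepsilon$:
\[
\begin{array}{llll}
\varepsilon=0:&(a_i,b_i)=(\mu_i,\lambda_i),&y^{ik}_j=\P(T=\infty),&\chi=\sgn(\rho_2-\rho_1);\\[2pt]
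\varepsilon=1:&(a_i,b_i)=(\lambda_i,\mu_i),&y^{ik}_j=\E[T],&\chi=\sgn(s_2-s_1).
\end{array}
\]
Put $y^i=\sum_kp_{ik}y^{ik}$. Let $(Q_iy)_j=a_i(y_{j+1}-y_j)+b_i(y_{j-1}-y_j)$ for $j\geq1$, with $y_0=0$. The sequence we need is
\[
f=\varepsilon+Q_1y^2,\qquad F(w)=\sum_{j\geq1}f_jw^j.
\]

Let $N_0$ be the stationary queue length at the start of phase 1. It is the supremum of the time-reversed net input, which begins with a full phase 2. So for $\varepsilon=0$ we have $y^2_j=\P(N_0<j)$. The net input is modulated by a finite chain and has negative drift, so $N_0$ has a geometrically bounded tail and $f$ decays geometrically.

For $\varepsilon=1$ the increments of each $y^{ik}$ lie in $[0,\max_{i,k}y_1^{ik}]$, so $f$ is bounded. By optional stopping, $j$ is the expected integral of the current slack over $[0,T]$. Hence
\begin{equation}\label{eq:wald}
\min(s_1,s_2)\,y^{ik}_j\leq j\leq\max(s_1,s_2)\,y^{ik}_j.
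\end{equation}

Let $Y_{ik},Y_i$ be the generating functions of $y^{ik},y^i$, and set
\[
\omega(w)=\frac w{1-w},\qquad\psi_i(w)=a_i\Big(1-\frac1w\Big)+b_i(1-w),\qquad d=a_2b_1-a_1b_2.
\]
First-step analysis gives $(\gamma_{ik}-Q_i)y^{ik}=\varepsilon+\gamma_{ik}y^{3-i}$. In terms of generating functions,
\begin{equation}\label{eq:sys}
(\gamma_{ik}+\psi_i)Y_{ik}=\varepsilon\omega+\gamma_{ik}Y_{3-i}-a_iy_1^{ik},\qquad F=\varepsilon\omega-\psi_1Y_2-a_1y_1^2.
\end{equation}
All these functions are therefore rational. We will use the identities
\begin{equation}\label{eq:lin}
\omega\psi_i=b_iw-a_i,\qquad a_2\psi_1-a_1\psi_2=d\,(1-w).
\end{equation}

For the rest of this subsection assume $\sigma\neq0$, so that $d\neq0$. Fix $\Gamma>0$ and put $c=\ell_1(\Gamma)\in(0,1)$. The equation $c\,\ell_2(\xi)=1$ has one root between any two consecutive poles of $\ell_2$, one between the largest pole and $0$, and no others. Thus
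\begin{equation}\label{eq:pf}
\frac1{1-c\,\ell_2(s)}=1+\sum_\xi\frac{\beta_\xi}{s-\xi},\qquad\xi<0,\quad\beta_\xi=-\frac1{c\,\ell_2'(\xi)}>0.
\end{equation}
For each root $\xi$, let $0<r_\xi<1<\bar r_\xi$ be the two solutions of $\psi_2(r)=\xi$. The next lemma expresses $F$ through the values at the points $r_\xi$, where the power series converge and their signs are known.

\begin{lemma}\label{lem:rep}
There are a constant $C$ and real numbers $A_\xi$, depending continuously on $\Gamma$, such that $\chi\,d\,A_\xi\leq0$ and
\begin{equation}\label{eq:rep}
F(w)=C+\sum_\xi A_\xi\,\frac{\Gamma-\psi_1(r_\xi)}{\psi_2(w)-\xi},\qquad\Gamma=\psi_1(w),
\end{equation}
for all but finitely many $w\in\mathbb C$ with $\psi_1(w)>0$.
\end{lemma}

\begin{proof}
We exclude the poles of the $Y_{ik}$ and the roots of $\ell_1(\psi_1)\ell_2(\psi_2)=1$. Let $U_i^s=\sum_kp_{ik}Y_{ik}/(\gamma_{ik}+s)$. Dividing \eqref{eq:sys} by $\gamma_{ik}+s$ and averaging gives
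\[
Y_i+(\psi_i-s)U_i^s=\varepsilon\,\frac{1-\ell_i(s)}s\,\omega+\ell_i(s)Y_{3-i}+\text{const}.
\]
Add the case $(i,s)=(1,\Gamma)$ to $c$ times the case $(2,\xi)$. The terms $Y_1$ and $Y_2$ cancel. With $q=(1-c)/\Gamma=\sum_kp_{1k}/(\gamma_{1k}+\Gamma)$, we get
\[
(\psi_1-\Gamma)U_1^\Gamma+c(\psi_2-\xi)U_2^\xi=\frac{\varepsilon q(\Gamma-\xi)}{|\xi|}\,\omega+\text{const}.
\]
Evaluating at $w$ and at $r=r_\xi$, and subtracting,
\[
c(\psi_2(w)-\xi)U_2^\xi(w)=\frac{\varepsilon q(\Gamma-\xi)}{|\xi|}\big(\omega(w)-\omega(r)\big)-(\Gamma-\psi_1(r))U_1^\Gamma(r).
\]
Putting $s=-\gamma_{2k}$ in \eqref{eq:pf} shows that $Y_2=\sum_\xi\beta_\xi U_2^\xi$. Putting $s=0$ shows that $1=(\Gamma q/c)\sum_\xi\beta_\xi/|\xi|$. Therefore
\[
\varepsilon\omega(w)-\Gamma Y_2(w)=\frac\Gamma c\sum_\xi\frac{\beta_\xi}{\psi_2(w)-\xi}\Big[(\Gamma-\psi_1(r_\xi))U_1^\Gamma(r_\xi)-\frac{\varepsilon q}{|\xi|}B_\xi\Big],
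\]
where $B_\xi=\omega(w)(\Gamma-\psi_2(w))-\omega(r)(\Gamma-\xi)$. Set $\theta=(b_2-b_1)/d$. The two identities \eqref{eq:lin} give in turn
\begin{align*}
B_\xi&=(b_1-b_2)(w-r)-\omega(r)(\Gamma-\psi_1(r))\\
&=(a_2\theta-\omega(r))(\Gamma-\psi_1(r))-a_1\theta(\psi_2(w)-\xi).
\end{align*}
This proves \eqref{eq:rep}, with $C=a_1(\varepsilon\theta-y_1^2)$ and
\[
A_\xi=\frac{\Gamma\beta_\xi}c\sum_k\frac{p_{1k}}{\gamma_{1k}+\Gamma}\big(Y_{1k}(r)-\varepsilon V\big),\qquad V=\frac{a_2\theta-\omega(r)}{|\xi|}.
\]

It remains to check the sign. If $\varepsilon=0$, then $A_\xi\geq0$ and $\chi d<0$. Let $\varepsilon=1$. Since $|\xi|=(1-r)(a_2-b_2r)/r$, direct computation gives, for any real $s$,
\[
sV-\frac r{(1-r)^2}=\frac{a_2(1-r)(s\theta-1)+r(s_2-s)}{(1-r)|\xi|},\qquad s_i\theta-1=\frac{b_i(s_2-s_1)}d.
\]
If $\chi d<0$, take $s=\max(s_1,s_2)>0$. Then $sV\leq r/(1-r)^2\leq sY_{1k}(r)$ by \eqref{eq:wald}, so $A_\xi\geq0$. If $\chi d>0$, then $s_1\theta$ and $s_2\theta$ exceed $1$. The slacks thus have the same sign, and are positive by stability. With $s=\min(s_1,s_2)$ we get $sV\geq r/(1-r)^2\geq sY_{1k}(r)$, so $A_\xi\leq0$.
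\end{proof}

Let $R=\sqrt{a_1/b_1}$ and $w^*=R^2/w$, so that $\psi_1(w^*)=\psi_1(w)$. On $(0,\infty)$ the function $\psi_1$ is concave, is positive exactly between $1$ and $R^2$, and is largest at $R$.

\begin{lemma}\label{lem:sign}
Suppose $R\neq1$.
\begin{enumerate}
\item $\chi\im F(Re^{i\phi})\geq0$ for $0<\phi<\pi$.
\item If $R<1$, then $\chi\,(F(w)-F(w^*))\geq0$ for $R<w<1$.
\item If $R>1$, the poles of $F$ in $|w|\leq R$ are simple and lie in $[1,R]$, and $\chi\Res F\leq0$ at each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\psi_1(w)>0$. By \eqref{eq:lin}, $\psi_2(w)-\psi_2(w^*)=d(w-w^*)/a_1$. The factorizations $\xi-\psi_2(z)=b_2(z-r_\xi)(z-\bar r_\xi)/z$ and $\Gamma-\psi_1(z)=b_1(z-w)(z-w^*)/z$ give
\[
(\psi_2(w)-\xi)(\psi_2(w^*)-\xi)=\frac{a_2b_2}{a_1b_1}(\Gamma-\psi_1(r_\xi))(\Gamma-\psi_1(\bar r_\xi)).
\]
So \eqref{eq:rep} yields, with finitely many exceptions,
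\[
\frac{F(w)-F(w^*)}{w-w^*}=-\frac{b_1}{a_2b_2}\sum_\xi\frac{d\,A_\xi}{\Gamma-\psi_1(\bar r_\xi)}.
\]
In (1), $w^*$ is the conjugate of $w$, and $\Gamma>\psi_1(R)\geq\psi_1(\bar r_\xi)$. In (2), $\Gamma>0>\psi_1(\bar r_\xi)$. Both claims follow, by continuity at the exceptional points. These are not poles, by (3) or because $|w|<1$.

For (3), $F$ is analytic in $|w|<1$. A pole at $1$ requires $\varepsilon=1$, and is simple because $f$ is bounded. In that case $s_1<0<s_2$, so $\chi=1$. Also $F\geq\omega-a_1y_1^2$ on $(0,1)$ by \eqref{eq:sys}, so the residue is negative.

Now let $w\neq1$ be a pole with $1\leq|w|\leq R$. Then $\psi_1(w)\notin(-\infty,0]$, so $l_1=\ell_1(\psi_1(w))$ is finite and nonzero. By \eqref{eq:sys},
\[
Y_2=\frac{G_2+\ell_2(\psi_2)G_1}{1-\ell_1(\psi_1)\ell_2(\psi_2)},\qquad G_i=\sum_kp_{ik}\frac{\varepsilon\omega-a_iy_1^{ik}}{\gamma_{ik}+\psi_i}.
\]
If $\psi_2(w)=-\gamma_{2k}$, the poles of the numerator and denominator cancel. So $l_2=\ell_2(\psi_2(w))$ is finite and $l_1l_2=1$.

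Let $X_i$ be the scale of $\tau_i$, and put $u_i=1/(1+X_i\psi_i(w))$ and $\alpha_i=\E[X_i|u_i|^2]>0$. From $\overline{u_i}=|u_i|^2(1+X_i\psi_i(w))$ we obtain $\alpha_i\psi_i(w)=\overline{l_i}-\E|u_i|^2$. Consider $\psi=\alpha_1\psi_1+|l_1|^2\alpha_2\psi_2$, with the coefficients held fixed. Then
\[
\psi(w)=2\operatorname{Re}l_1-\E|u_1|^2-|l_1|^2\E|u_2|^2\leq-|1-l_1|^2\leq0.
\]
Equality throughout would force $u_1\equiv1$, that is $\psi_1(w)=0$. So $\psi(w)<0$. Since $\psi(z)=a(1-1/z)+b(1-z)$ for some $a,b>0$, the point $w$ is real and positive. Hence $w>1$, and $\psi'(w)<0$ by concavity.

Thus $\Gamma=\psi_1(w)>0$, and $\psi_2(w)$ is one of the roots $\xi=\xi(\Gamma)$. As $w$ is real, $\alpha_i=-\ell_i'(\psi_i(w))$. Differentiating $\ell_1(\Gamma)\ell_2(\xi)=1$ gives $\xi'(\Gamma)=-\alpha_1/(l_1^2\alpha_2)$. The denominator $\psi_2-\xi(\psi_1)$ in \eqref{eq:rep} therefore has derivative $\psi'(w)/(l_1^2\alpha_2)<0$ at $w$. Since $\psi_1(r_\xi)<0$, the pole is simple and its residue is a negative multiple of $A_\xi$. Finally, \eqref{eq:lin} gives $d(1-w)=a_2\Gamma-a_1\xi>0$. So $d<0$, and $\chi A_\xi\geq0$.
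\end{proof}

\subsection{The cost of a phase}\label{sec:cost}

We compare the systems $(\tau_1,\tau_2)$ and $(\tau_1',\tau_2)$, where $\E[\tau_1']=m_1$. Take $N_0$ and the case $\varepsilon=0$ from the first system, and the case $\varepsilon=1$ from the second. Write $f^{(\varepsilon)}$ and $Q^{(\varepsilon)}$ for $f$ and $Q_1$ in the two cases. The matrices $Q^{(0)}$ and $Q^{(1)}$ are transposes of one another.

With $y^i$ taken from the case $\varepsilon=1$, let $h_i(n)=\sum_{j\leq n}y^i_j$. Let $N_t$ be the queue started from $N_0$ and kept in phase 1 forever, and define
\[
g(t)=\E\Big[\int_0^tN_u\,du+h_2(N_t)\Big].
\]
The first identity below is a form of the usual perturbation formula for Markov chains \cite{Sch}.

\begin{lemma}\label{lem:diff}
We have
\[
(m_1+m_2)\big(L(\tau_1,\tau_2)-L(\tau_1',\tau_2)\big)=\E[g(\tau_1)]-\E[g(\tau_1')]
\]
and $g''(t)=-\langle f^{(0)},e^{tQ^{(1)}}f^{(1)}\rangle=-\langle f^{(1)},e^{tQ^{(0)}}f^{(0)}\rangle$.
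\end{lemma}

\begin{proof}
Queues started from $n$ and $n-1$, and driven by the same events, differ by one until the first of them empties. They agree afterwards. Consequently, in the second system,
\[
\E_n\big[\text{area under the queue length in phase }i+h_{3-i}(\text{final length})\big]-h_i(n)
\]
is a constant $k_i$, independent of the initial length $n$. Averaging in stationarity gives $k_1+k_2=(m_1+m_2)L(\tau_1',\tau_2)$. The relation for $i=1$ gives $\E[g(\tau_1')]=\E[h_1(N_0)]+k_1$. The relation for $i=2$ also holds in the first system, where it gives
\[
\E[g(\tau_1)]=(m_1+m_2)L(\tau_1,\tau_2)+\E[h_1(N_0)]-k_2.
\]
Subtracting proves the first claim.

Let $z_j(t)=\P(N_t<j)$. The forward equations read $z'=Q^{(0)}z$, so $z'(t)=e^{tQ^{(0)}}f^{(0)}$. Now $g'=\sum_j(1-z_j)-\langle z',y^2\rangle$, whence $g''=-\langle z',1+Q^{(1)}y^2\rangle=-\langle z',f^{(1)}\rangle$. The geometric tails justify termwise differentiation.
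\end{proof}

\begin{proposition}\label{prop:cm}
If $\sigma\neq0$ and $\rho_1\neq1$, there is a finite non-negative measure $\kappa$ on $[0,\infty)$ such that $\sigma g''(t)=\int e^{-\Gamma t}\,\kappa(d\Gamma)$.
\end{proposition}

\begin{proof}
The radii $R$ of the two cases are reciprocal. Use $f,F,\chi,\psi_1,R$ for the case with $R>1$, and $\tilde f,\tilde F,\tilde\chi,\tilde Q$ for the other. Then $\chi\tilde\chi=-\sigma$, so $\sigma g''(t)=\chi\tilde\chi\langle f,e^{t\tilde Q}\tilde f\rangle$.

The function $Z(w)=\tilde F(1/w)-\tilde F(w/R^2)$ is analytic in $1<|w|<R^2$. The method of images gives, on any circle about $0$ in this annulus,
\[
(e^{t\tilde Q}\tilde f)_j=\frac1{2\pi i}\oint w^je^{-t\psi_1(w)}Z(w)\frac{dw}w.
\]
Indeed, the right side solves the required differential equation for $j\geq1$ and equals $\tilde f_j$ at $t=0$. It vanishes at $j=0$ because $Z(w^*)=-Z(w)$. The solution is unique because $\tilde Q$ is bounded on each exponentially weighted space of sequences.

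Multiply by $f_j$ and sum. If $f$ is the geometrically decaying sequence, we use a circle of radius slightly above $1$. Otherwise $\tilde f$ decays geometrically, $Z$ is analytic across the unit circle, and we use a radius slightly below $1$. Then enlarge the circle to radius $R$. A pole of $F$ at $R$ is cancelled by $Z(R)=0$, and $Z(Re^{i\phi})=-2i\im\tilde F(e^{i\phi}/R)$. By Lemma \ref{lem:sign}(3),
\begin{align*}
\langle f,e^{t\tilde Q}\tilde f\rangle={}&\frac2\pi\int_0^\pi e^{-t\psi_1(Re^{i\phi})}\im F(Re^{i\phi})\,\im\tilde F(e^{i\phi}/R)\,d\phi\\
&-\sum_{1\leq w<R}e^{-t\psi_1(w)}\,\frac{Z(w)}w\Res_wF.
\end{align*}
All values of $\psi_1$ that occur here are non-negative. After multiplication by $\chi\tilde\chi$, the integrand is non-negative by Lemma \ref{lem:sign}(1). Part (2) at the point $1/w$ gives $\tilde\chi Z(w)\geq0$, by continuity if $w=1$. Part (3) gives $-\chi\Res_wF\geq0$. So the residue terms are non-negative as well.
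\end{proof}

\subsection{General durations}

\begin{lemma}\label{lem:cont}
On stable systems, $L$ is jointly continuous in $\tau_1,\tau_2\in\CM$ and the four rates.
\end{lemma}

\begin{proof}
Take a convergent sequence of systems, indexed by $n$. Passing to a subsequence, we may assume that the scales converge almost surely and are dominated in $L^2$. Build all the systems from the same exponential variables and unit Poisson processes.

Number the cycles (phase 1 followed by phase 2) backwards in time. Let $D_k$ be the number of arrivals minus potential services in cycle $k$, and let $M_k$ be the final queue length if that cycle starts empty. Then
\[
N_0=\sup_{k\geq1}\,(M_k+D_1+\dots+D_{k-1}).
\]
The variables $D_k^{(n)},M_k^{(n)}$ converge almost surely and are dominated in $L^2$. For $n_0$ large, their suprema over $n\geq n_0$ form an i.i.d.\ square-integrable sequence $(\bar D_k,\bar M_k)$ with $\E[\bar D_k]=-2\delta<0$. Hence $\bar M_k+\bar D_1+\dots+\bar D_{k-1}\to-\infty$, so $N_0^{(n)}\to N_0$ almost surely. Moreover,
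\[
N_0^{(n)}\leq\sup_k\big(\bar M_k-(k-1)\delta\big)+\sup_k\sum_{i<k}(\bar D_i+\delta).
\]
The first term is integrable because $\E[\bar M_1^2]<\infty$. So is the second, since the supremum of a random walk with negative drift and finite variance has finite mean \cite{KW}.

Finally, $(m_1+m_2)L$ is the expected area under the queue length in one cycle started from $N_0$. This area is at most the cycle length times the sum of $N_0$ and the number of arrivals. The cycle is independent of the past, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fl}]
Continuity is Lemma \ref{lem:cont}. Since $\sigma$ is unchanged when the phases are exchanged, it suffices to vary $\tau_1$. By Lemmas \ref{lem:approx} and \ref{lem:cont} we may take all durations hyperexponential.

If $\rho_1=\rho_2$, one geometric law is invariant for both phases, and $L$ is constant. If $s_1=s_2$, then \eqref{eq:wald} gives $y^2_j=j/s_1$. So $f^{(1)}=0$, $g$ is affine, and $L$ is constant by Lemma \ref{lem:diff}.

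Let $\sigma\neq0$. Perturbing $\lambda_1$ if necessary, we may assume $\rho_1\neq1$. By Proposition \ref{prop:cm},
\[
\sigma g(t)=\sigma g(0)+\sigma g'(0)\,t+\int\frac{e^{-\Gamma t}-1+\Gamma t}{\Gamma^2}\,\kappa(d\Gamma).
\]
Lemma \ref{lem:diff} now gives
\[
\sigma\big(L(\tau_1',\tau_2)-L(\tau_1,\tau_2)\big)=\frac1{m_1+m_2}\int\frac{\ell_{\tau_1'}(\Gamma)-\ell_{\tau_1}(\Gamma)}{\Gamma^2}\,\kappa(d\Gamma),
\]
where both integrands are defined at $\Gamma=0$ by continuity. The right side is non-negative when $\tau_1\prec_L\tau_1'$.
\end{proof}

\end{document}
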